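# Partial sums of multiple-stable processes for every value of the memory parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Owada and Wang proved a functional limit theorem for heavy-tailed $p$-fold stochastic integrals driven by a conservative map whose memory parameter satisfies $\beta>1-1/p$. We treat the whole remaining range $\beta\le 1-1/p$, including the critical point, under weaker hypotheses than theirs. The limit is a symmetric $\alpha$-stable Lévy motion, for every $p\ge2$ and $\alpha\in(0,2)$. For power-law tails we compute the normalization and the scale. We also remove two hypotheses from the original theorem, and show that its dynamical assumption cannot be replaced by the Cesàro version.

## 1. Introduction

### 1.1 The model

Let $T$ be a conservative, ergodic, measure-preserving map of an atomless, infinite, $\sigma$-finite space $(E,\mathcal E,\mu)$, with transfer operator $\widehat T$. Write $\mu^q$ for the product measure, and let $T$ act diagonally on $E^q$. Put
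$$X_k=\int_{E^p}'f(T^kx)\,M(dx_1)\cdots M(dx_p),\qquad S_n(t)=\sum_{1\le k\le nt}X_k,\quad t\in[0,1],$$
where the prime excludes the diagonals. We write $\mathrm{RV}(a)$ for regular variation at infinity with index $a$, and assume the following throughout.

**(H1)** There is a set $A$ with $0<\mu(A)<\infty$ which is a Polish space with Borel $\sigma$-field $\mathcal E\cap A$. There is a positive sequence $(b_n)\in\mathrm{RV}(1-\beta)$, $0<\beta<1$, such that $b_n\widehat T^ng\to\mu(g)$ uniformly a.e. on $A$, for each bounded, a.e. continuous $g$ on $A$.

**(H2)** $M$ is a symmetric infinitely divisible random measure without Gaussian part, with control measure $\mu$ and Lévy measure $\rho$. The tail $\bar\rho(x)=\rho(|y|>x)$ is in $\mathrm{RV}(-\alpha)$, $0<\alpha<2$.

**(H3)** $f$ is bounded, measurable, symmetric, and zero outside $A^p$.

Replacing $(\mu,\rho,b_n)$ by $(\mu/\mu(A),\mu(A)\rho,b_n/\mu(A))$ does not change $X$, so we take $\mu(A)=1$. Set
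$$\beta_q=1-q(1-\beta),\qquad R(v)=\inf\{x>0:\bar\rho(x)\le v\},$$
$$w_n=\mu\Big(\bigcup_{k=1}^nT^{-k}A\Big),\qquad C_\alpha^{-1}=\int_0^\infty y^{-\alpha}\sin y\,dy .$$
It is known that $b_n\sim\Gamma(\beta)\Gamma(2-\beta)w_n$ ([12]; see [1, §4.1]).

### 1.2 Previous results

Extending Owada and Samorodnitsky [15], who treated $p=1$, Bai, Owada and Wang [1, Theorem 4.1] proved the following. Assume also that $\beta_p>0$, that $f$ is a.e. continuous on $A^p$, and that $\bar\rho(x)=O(x^{-\alpha_0})$ at $0$ for some $\alpha_0<2$. Then
$$\frac{S_n}{n\,(R(1/w_n)/b_n)^p}\Rightarrow\Gamma(\beta_p)\,C_\alpha^{-p/\alpha}\,\mu^p(f)\,Z_{\alpha,\beta,p}\tag{1}$$
in the uniform metric. Here $Z_{\alpha,\beta,p}$ is a continuous $p$-fold stable integral of intersection local times. They left open the case $\beta_p\le0$, and asked whether (H1) can be relaxed to its Cesàro version.

For $\beta_p\le0$, the best results I know of are these.

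- Bai [2] obtained a Brownian limit when $\beta_p<0$ and $M$ has finite variance.
- Bai and Wang [3, 4] described the extremes and tail processes for all $\beta_p$, in the renewal model with stable $M$ and $f=1_{A^p}$.
- Bai, Kulik and Wang [5] proved that $S_n/(n\log n)^{1/\alpha}$ converges in the $M_1$ topology to a stable subordinator. This is for a variant of that renewal model with positive jumps, and for $p=2$, $\alpha<1$, $\beta<1/2$.

### 1.3 New results

Let $\mathcal L_\alpha$ be the Lévy process with $\mathbb Ee^{i\lambda\mathcal L_\alpha(t)}=e^{-t|\lambda|^\alpha}$.

**Theorem 1.** *Let $\beta_p\le0$ and $\mu^p(f)\neq0$.*

*(a) There is $(c_n)\in\mathrm{RV}(1/\alpha)$ such that $S_n/c_n\Rightarrow\mathcal L_\alpha$, both in finite-dimensional distributions and in $L^r[0,1]$ for every $1\le r<\infty$.*

*(b) Suppose that $\beta_{p-1}>0$, which is automatic if $p=2$ or $\beta_p=0$. If $f\ge0$ or $\sum_kb_k^{-p}=\infty$, the convergence also holds in $D[0,1]$ with the $M_1$ topology.*

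*(c) If $\sum_kb_k^{-p}=\infty$, it does not hold in the $J_1$ topology.*

In this generality $c_n$ is defined implicitly in the proof. For power tails it is explicit. Put $\bar U_n=\sum_{k=1}^nb_k^{-p}$ if this sum diverges, and $\bar U_n=1$ otherwise. Define
$$\ell_n=(\log n)^{p-1},\qquad \mathsf D=\sum_{j=0}^p(-1)^j\binom pj(\beta_j)_+^{p-1}\qquad\text{if }\beta_p<0,$$
$$\ell_n=\big(\log(b_n^p\bar U_n/n)\big)^{p-1},\qquad\mathsf D=1\qquad\text{if }\beta_p=0 .$$
The constant $\mathsf D>0$ is the one found for extremes in [3].

**Theorem 2.** *Let $\beta_p\le0$ and $\bar\rho(x)\sim c_\rho x^{-\alpha}$ as $x\to\infty$. The limit*
$$\Theta(f)=\lim_n\frac1{n\bar U_n^{\alpha-1}}\int\Big|\sum_{k=1}^nf\circ T^k\Big|^\alpha d\mu^p$$
*exists. It is positive if $\mu^p(f)\ne0$, and it equals $\Gamma(1+\alpha)|\mu^p(f)|^\alpha$ if $\sum_kb_k^{-p}=\infty$. With $a_n=(n\bar U_n^{\alpha-1}\ell_n)^{1/\alpha}$,*
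$$\frac{S_n}{a_n}\Rightarrow\sigma\mathcal L_\alpha,\qquad\sigma^\alpha=\frac{(p!)^{\alpha-1}c_\rho^p}{(p-1)!\,C_\alpha}\,\mathsf D\,\Theta(f),$$
*in the senses of Theorem 1(a). The convergence holds in $M_1$ whenever $f\ge0$ or $\sum_kb_k^{-p}=\infty$.*

For example, at the critical point with $b_n\sim cn^{1/p}$,
$$a_n\asymp n^{1/\alpha}(\log n)^{1-1/\alpha}(\log\log n)^{(p-1)/\alpha}.$$

**Theorem 3.** *Let $\beta_p>0$.*

*(a) The convergence (1) holds under (H1)–(H3) alone.*

*(b) It can fail if the limit in (H1) is replaced by $\big(\sum_{k=1}^n b_k^{-1}\big)^{-1}\sum_{k=1}^n\widehat T^kg\to\mu(g)$, even for $p=2$, stable $M$ and continuous $f$.*

Thus a nondegenerate limit is identified for all $\alpha,\beta,p$ whenever $\mu^p(f)\ne0$.

As in [3, 5], we use truncation and a Poisson approximation. For general $\rho$, large terms of the multiple series can share factors, so we first group the terms into clusters. The main new steps are a scaling argument that needs no information on the slowly varying functions (Lemma 4), and a two-sided estimate for the cluster intensity (Lemma 5).

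## 2. Tools

We assume $|f|\le1$. Constants $c,C$ do not depend on $n$, estimates are for large $n$, and dependence on $n$ is often suppressed. Put $\phi(y)=1\wedge y^2$.

Let $\mathcal P$ be a Poisson process on $(0,\infty)\times\{\pm1\}\times E$ with intensity $dv\otimes(\text{fair sign})\otimes\mu$. Its points $z=(v,\varsigma,x)$ are called *particles*, and have weights $\xi_z=\varsigma R(v)$. For a finite set $I$ of particles, $\xi_I$ is the product of the weights and $x_I$ is the tuple of positions. For a vector $v$, write $R(v)=\prod_jR(v_j)$. The series representation [1, §3.1] reads
$$S_n(t)=p!\sum_{|I|=p}\xi_IF_t(x_I),\qquad F_t=\sum_{1\le k\le nt}f\circ T^k .$$
Let $\mathcal G$ be generated by everything except the signs. Given $\mathcal G$, this is a Rademacher chaos with square-summable coefficients, so it may be regrouped freely.

For a chaos of order at most $p$, Bonami's inequality [8] gives $\|\sum a_I\varsigma_I\|_4\le3^{p/2}(\sum a_I^2)^{1/2}$. By the Jensen and Paley–Zygmund inequalities,
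$$\mathbb E\phi\Big(\sum a_I\varsigma_I\Big)\asymp1\wedge\sum a_I^2.\tag{2}$$

**Lemma 1.** *For a $\mathcal G$-measurable family $\mathcal I$ of $p$-sets and $d>0$,*
$$\mathbb E\phi\Big(\frac1d\sup_t\Big|\sum_{I\in\mathcal I}\xi_IF_t(x_I)\Big|\Big)\le C_p\,\mathbb E\Big[1\wedge\frac1{d^2}\sum_{I\in\mathcal I}\xi_I^2\Big(\sum_{k=1}^n|f(T^kx_I)|\Big)^2\Big].$$

*Proof.* Condition on $\mathcal G$. It suffices to show, for a finite array $a_{I,k}$ with $a_I^*=\sum_k|a_{I,k}|>0$, that
$$\Big\|\max_l\Big|\sum_I\varsigma_I\sum_{k\le l}a_{I,k}\Big|\Big\|_4\le C_p\Big(\sum_I(a_I^*)^2\Big)^{1/2}.$$
Choose auxiliary independent times $k_I$, equal to $k$ with probability $|a_{I,k}|/a_I^*$. Then $\sum_{k\le l}a_{I,k}$ is the mean of $a_I^*\operatorname{sgn}(a_{I,k_I})1_{k_I\le l}$. By Minkowski's inequality we may fix the $k_I$. After ordering the sets by $k_I$, we must bound the maximal partial sum of $\sum_I\pm a_I^*\varsigma_I$.

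Every block of consecutive terms has fourth moment at most $9^p(\sum_{\rm block}(a_I^*)^2)^2$. By Móricz's inequality [14, Theorem 1], if the fourth moments of all blocks are bounded by the square of an additive function of the block, then the maximal partial sum obeys the same bound up to an absolute constant. ∎

We use three standard facts [13, Theorems 4.4, 18.6, 18.7]. Let $\nabla_zG=G(\mathcal P\cup\{z\})-G(\mathcal P)$, let $G,G'$ be square integrable, and integrate with respect to the intensity.

- Mecke formula: $\mathbb E\sum_{|J|=q}g(J,\mathcal P)=\frac1{q!}\int\mathbb Eg(J,\mathcal P\cup J)\,dJ$.
- Fock space identity: $\operatorname{Cov}(G,G')=\sum_{j\ge1}\frac1{j!}\int(\mathbb E\nabla^jG)(\mathbb E\nabla^jG')$.
- Poincaré inequality: $\operatorname{Var}G\le\int\mathbb E(\nabla_zG)^2dz$.

## 3. Simultaneous returns

Let $\gamma=1-\beta$ and $m=\lceil1/\gamma\rceil\ge2$. Then $\beta_q\le0$ exactly when $q\ge m$, and $0<\beta_{m-1}\le\gamma$. For $x\in E^q$, put
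$$\tau(x)=\{k\in[1,n]:T^kx\in A^q\},\qquad N(x)=|\tau(x)|.$$
With $b_0=1$, put
$$u_k=\mu(A\cap T^{-k}A),\qquad U_q=\sum_{k=0}^nb_k^{-q},\qquad W_q(n)=\mu^q(N>0)\le n .$$
By Karamata's theorem [7, §1.5], for $1\le r<m$,
$$U_r\asymp nb_n^{-r},\qquad U_{r+1}/U_r\le n^{-\beta_{m-1}+o(1)}.\tag{3}$$
For $q\ge m$, $U_q$ is slowly varying and $nb_n^{-q}=o(U_q)$. For $q>m$ it is bounded.

Iterating the bound $\widehat T^k1_A\le C/b_k$ on $A$ gives $\mu(\bigcap_{i\le j}T^{-k_i}A)\le C^j\prod_{i<j}b_{k_{i+1}-k_i}^{-1}$ for $k_1\le\dots\le k_j$. Hence
$$\int N\,d\mu^q=n,\qquad\int N^j\,d\mu^q\le C_j\,nU_q^{j-1}.\tag{4}$$

**Lemma 2.** *Let $q\ge m$, $U=U_q$ and $W=W_q$.*

*(a) We have $W\in\mathrm{RV}(1)$ and $W(n)\asymp n/U$. If $U\to\infty$, then $W(n)\sim n/U$, and $N/U$ converges to the standard exponential law under $\mu^q(\cdot\mid N>0)$. In all cases,*
$$\lim_{L\to\infty}\limsup_n\,(U/n)\,\mu^q(0<N<U/L)=0 .$$

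*(b) Let $\mathcal S_k$ be the set where $\tau$ meets both $[1,k]$ and $(k,n]$. Then $\max_k\int_{\mathcal S_k}N\,d\mu^q=o(n)$.*

*Proof.* (a) Suppose that $U$ is bounded. The sequence $W$ is subadditive, and $W(n)\ge(\int N)^2/\int N^2\ge cn$. So $W(n)/n$ has a positive limit. The last claim is trivial in this case.

Suppose that $U\to\infty$. We use the arguments of Dvoretzky–Erdős [11] and Darling–Kac [9]. Let $B=A^q$, $B_j=B\setminus\bigcup_{i=1}^jT^{-i}B$ and $r_j=\mu^q(B_j)$. Decomposing at the last visit gives
$$W(n)=\sum_{j=0}^{n-1}r_j,\qquad1=\sum_{k=0}^l\int_{B_{l-k}}\widehat T^k1_B\,d\mu^q,$$
and $\widehat T^k1_B\sim b_k^{-q}$ uniformly on $B$. Taking $l=n$ gives $r_nU\le1+o(1)$, so $W(n)\le Cn/U$. Taking $l=2n$ gives
$$1\le(1+o(1))r_nU+Cb_n^{-q}W(n),$$
whose last term tends to $0$. Thus $r_n\sim1/U$ and $W(n)\sim n/U$.

Expand $\int N^j$ as a sum over $j$ times. Tuples with a gap at most $L$ contribute $O_L(nU^{j-2})$. For the others, the measure is the product of $b_{\rm gap}^{-q}$ over the gaps, up to a factor tending to $1$ as $L\to\infty$. This gives $\int N^j\le(j!+o(1))nU^{j-1}$. For the matching lower bound, keep only gaps at most $\epsilon n$ and first times at most $(1-j\epsilon)n$, and use slow variation. So the conditional moments of $N/U$ tend to $j!$, which proves the remaining claims.

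(b) We have $\mu^q(\mathcal S_k)=W(k)+W(n-k)-W(n)$. This is $o(W(n))$ uniformly in $k$, because $W$ is monotone and in $\mathrm{RV}(1)$. Apply Cauchy–Schwarz and (4). ∎

**Lemma 3.** *Let $p\ge m$, $U=U_p$ and $N_t=|\tau\cap[1,nt]|$.*

*(a) If $\mu^p(f)\ne0$, then $\mu^p(|F_1|\ge cU)\ge cn/U$.*

*(b) If $U\to\infty$, then $\int\sup_t|F_t-\mu^p(f)N_t|\,d\mu^p=o(n)$.*

*(c) The assertions about $\Theta(f)$ in Theorem 2 hold.*

*Proof.* (a) Under $\mu^p(\cdot\mid N>0)$, the variable $|F_1|/U$ has mean at least $c$ and second moment at most $C$. Apply Paley–Zygmund.

(b) Let $B=A^p$. We first claim that, for $g\in L^1(B)$,
$$\int\Big|\sum_{k=1}^ng\circ T^k-\mu^p(g)N\Big|\,d\mu^p=o(n).\tag{5}$$
The left side is at most $2n\|g\|_1$. By density and linearity, we may take $g$ to be a tensor product of bounded continuous functions. By (H1), $g_0=g-\mu^p(g)1_B$ then satisfies $\int g_0\cdot g_0\circ T^k=o(b_k^{-p})$. So the square of the integrand in (5) has integral $o(nU)$. Cauchy–Schwarz and $W_p(n)\sim n/U$ give (5).

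Since $r_n\to0$, the first-return map $T_B$ is defined a.e. on $B$, and it preserves $\mu^p|_B$. If $g$ is the indicator of a $T_B$-invariant set, the sum in (5) equals $0$ or $N$ at almost every point, which forces $\mu^p(g)\in\{0,1\}$. So $T_B$ is ergodic.

Put $f_0=f-\mu^p(f)1_B$. Then $e_L=L^{-1}\sum_{i=0}^{L-1}f_0\circ T_B^i\to0$ in $L^1$. Partial sums of $f_0$ and of $e_L$ along a $T_B$-orbit differ by at most $4L$. The integral in (b) is therefore at most $4LW_p(n)+n\|e_L\|_1$, and $W_p(n)=o(n)$.

(c) If $U\to\infty$, use (b), Lemma 2(a) and the conditional $L^2$ bound on $F_1/U$.

If $U$ is bounded, put $G(n)=\int|F_1|^\alpha d\mu^p$ and cut $[1,n]$ into blocks of length $L$, the last possibly shorter. The function $|F_1|^\alpha$ equals the sum of its block analogues unless $\tau$ meets two blocks, and the difference is always at most $2N^2$. The exceptional set has measure at most $\lceil n/L\rceil W_p(L)-W_p(n)$. By Cauchy–Schwarz and (4),
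$$\limsup_n\Big|\frac{G(n)}n-\frac{G(L)}L\Big|\le C\Big(\frac{W_p(L)}L-\lim_n\frac{W_p(n)}n\Big)^{1/2}.$$
The right side tends to $0$ as $L\to\infty$, so $G(n)/n$ converges. Positivity follows from (a). ∎

## 4. Clusters

In Sections 4–7 we assume $\beta_p\le0$, that is, $m\le p$.

Fix a small $\theta>0$ with $p\theta<\beta_{m-1}$. Two further smallness conditions appear in Lemmas 7 and 8. The constant in the notation $n^{O(\theta)}$ depends only on $\alpha$ and $p$.

Put $h_n=n^{-\theta}$. Call a particle *large* if $v\le h_n$, and *small* otherwise. For $x\in E^q$, $0\le q\le p$, define
$$Y_t(x)=p!\sum_K\xi_KF_t(x,x_K),\qquad Q(x)^2=\sum_K\xi_K^2N(x,x_K)^2,$$
where $K$ runs over the $(p-q)$-sets of small particles. Then
$$S_n(t)=\sum_J\xi_JY_t(x_J),$$
where $J$ runs over the sets of at most $p$ large particles. The terms of this sum are the clusters.

For a function $g$ of $J$ and the small particles, let $\langle g\rangle_\delta=\mathbb E\sum_Jg(J)$. The sum is restricted to sets with $m\le|J|\le p$ whose $v$-coordinates all lie in $[\delta/b_n,h_n]$. By the Mecke formula,
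$$\langle g\rangle_\delta=\sum_{q=m}^p\frac1{q!}\int_{[\delta/b_n,h_n]^q}\int_{E^q}\mathbb Eg\;d\mu^q\,dv,$$
where $\mathbb E$ also averages the signs of $J$. Write $\langle g\rangle=\langle g\rangle_1$. Define $d_n$ by
$$\langle\phi_J\rangle=1,\qquad\text{where }\phi_J=\phi\big(\xi_JQ(x_J)/d_n\big).\tag{6}$$

To see that $d_n$ exists, note that $d\mapsto\langle\phi(\xi_JQ/d)\rangle$ is continuous and decreases to $0$. For small $\epsilon>0$, consider $p$-sets with $N>0$ and all $v_j\in[n^{-(1-\epsilon)/p},2n^{-(1-\epsilon)/p}]$. They have total mass $n^{\epsilon+o(1)}$ and satisfy $|\xi_J|Q\ge n^{(1-\epsilon)/\alpha-o(1)}$. So $d_n$ exists for large $n$, and
$$d_n^2\ge n^{1+\kappa-o(1)},\qquad\kappa=2/\alpha-1>0.\tag{7}$$

The integral $\int_y^\infty R^2$ is finite, and is regularly varying at $y=0$ with index $-\kappa$. Fix $c>0$ and $q\le p$. Let $\mathcal V$ be the set of $v\in[c/b_n,\infty)^q$ with at most $m-1$ coordinates below $ch_n$. By (4), (7) and $(m-1)\gamma+p\theta<1$,
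$$\int_{\mathcal V}R(v)^2dv\int\mathbb EQ^2d\mu^q\le n^{1+\kappa((m-1)\gamma+p\theta)+o(1)}=o(d_n^2).\tag{8}$$

**Lemma 4 (scaling).** *Let $H=H_n(x)$ be a function of $x\in\bigcup_{q=m}^pE^q$ and the small particles, with $\mathbb E(H^2\mid\mathcal G)\le CQ^2$. For fixed $\lambda,\delta>0$,*
$$\langle\phi(\lambda\xi_JH/d_n)\rangle_\delta=\lambda^\alpha\langle\phi(\xi_JH/d_n)\rangle+o(1),\tag{9}$$
$$\langle1-\cos(\lambda\xi_JH/d_n)\rangle=\frac{2-\alpha}{2C_\alpha}\lambda^\alpha\langle\phi(\xi_JH/d_n)\rangle+o(1).\tag{10}$$

*Proof.* Fix $q$ and put $g_n(a)=\frac1{q!}\int\mathbb E\phi(aH)\,d\mu^q$. This function is nondecreasing, is at most $W_q(n)$, and satisfies $g_n(\lambda a)\le\lambda^2g_n(a)$ for $\lambda\ge1$. In the coordinates $s_j=\log v_j$, the $q$-part of $\langle\phi(\xi_JH/d_n)\rangle$ is the integral of
$$P_n(s)=e^{s_1+\dots+s_q}\,g_n\big(R(e^{s_1},\dots,e^{s_q})/d_n\big)$$
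over the cube $\mathcal C=[-\log b_n,\log h_n]^q$. It is $O(1)$ by Jensen's inequality and (6).

Fix $L$, and let $\mathcal C^L$ be the cube enlarged by $L$ on every side. Regular variation of $R$ gives, for fixed $t\in\mathbb R^q$ and uniformly on $\mathcal C^L$,
$$P_n(s+t)\le C_tP_n(s),\qquad P_n(s+t)=(1+o(1))P_n(s)\ \text{ if }\sum_jt_j=0.\tag{11}$$
The translates of $\mathcal C$ by $(\pm L,\dots,\pm L)$ cover $\mathcal C^L$, so $\mathcal C^L$ has $P_n$-mass at most $C_L$. We show that the mass near the boundary vanishes.

*Near the vertices.* For fixed $L'$, the points within sup-distance $L'$ of a vertex have mass $o(1)$. If at most $m-1$ coordinates of the vertex equal $-\log b_n$, this follows from (8). Otherwise the mass is at most $Cb_n^{-m}h_n^{q-m}W_q(n)$. For $q=m$ this is $O(nb_n^{-m}/U_m)=o(1)$. For $q>m$ it is at most $n^{-\theta+o(1)}$.

*Near the faces.* Let $\partial^L$ be the set of points of $\mathcal C^L$ with a coordinate within $L$ of an endpoint of $[-\log b_n,\log h_n]$. Take $L'>L$ and remove the vertex neighbourhoods. The rest of $\partial^L$ is covered by at most $2q^2$ subsets of $\mathcal C^L$ of this form: $s_i$ is within $L$ of a specified endpoint, and $s_j$ is more than $L'$ from both endpoints.

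Given such a set, move $s_i$ inward by $2Lk$ and $s_j$ by the opposite amount, for integers $0\le k\le L'/(2L)$. These translates are essentially disjoint and lie in $\mathcal C^L$. By (11) they have asymptotically equal masses. So the limit superior of the mass of the set is at most $2LC_L/L'$. As $L'$ is arbitrary, $\partial^L$ has mass $o(1)$.

Now substitute $v_1=\lambda^\alpha v_1'$ on the left of (9), and use $\lambda R(\lambda^\alpha v_1')\sim R(v_1')$. The $q$-part becomes $(1+o(1))\lambda^\alpha$ times the $P_n$-mass of a box. For a suitable fixed $L$, that box differs from $\mathcal C$ only within $\partial^L$. This proves (9).

For (10), let $\nu_n$ be the image on $(0,\infty)$ of $\langle\cdot\rangle$ under $|\xi_JH|/d_n$. Pass to a subsequence along which $\phi\,\nu_n$ converges weakly on $[0,\infty]$ to a measure $\pi$, of mass $s$ say. The function $\phi(\lambda y)/\phi(y)$ extends continuously to $[0,\infty]$, with end values $\lambda^2$ and $1$. By (9), its $\pi$-integral is $s\lambda^\alpha$. Letting $\lambda\to\infty$ and $\lambda\to0$ shows that $\pi$ has no atom at $0$ or $\infty$. The measure $\nu=\pi/\phi$ therefore satisfies
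$$\lambda^2\int_0^{1/\lambda}2y\,\nu(y,\infty)\,dy=s\lambda^\alpha,$$
so $\nu(y,\infty)=\frac{2-\alpha}2sy^{-\alpha}$. Since $(1-\cos\lambda y)/\phi(y)$ is bounded and continuous on $(0,\infty)$, (10) follows. ∎

### The cluster intensity

Let $\mathcal P_k$ be the set of $v$-coordinates of the small particles with $T^kx\in A$. It is a unit-rate Poisson process on $(h_n,\infty)$. Given $\mathcal P_k$, the positions of these particles are independent with law $\mu|_{T^{-k}A}$.

Put $\Sigma_k=\sum_{v\in\mathcal P_k}R(v)^2$. Its cumulants are $\int_{h_n}^\infty R^{2j}$, so
$$\mathbb E\Sigma_k^j\le n^{O(\theta)}\qquad(j\le2p).\tag{12}$$
If $G_k=g(\mathcal P_k)$ is square integrable, then $\mathbb E\nabla^jG_k=g_j(v_1,\dots,v_j)\prod_i1_A(T^kx_i)$, with $g_j$ independent of $k$. The Fock space identity and $u_k\le1$ give
$$\mathbb EG_kG_l\le(\mathbb EG_1)^2+u_{|k-l|}\,\mathbb EG_1^2.\tag{13}$$

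Fix $q\in[m,p]$ and write $U=U_q$. For $q<p$, let
$$V_k=\sum_{K:\,k\in\tau(x_K)}\xi_K^2,\qquad\eta_k(a)=1\wedge a^2V_k,\qquad\psi(a)=\mathbb E\eta_k(a),$$
with $K$ as in the definition of $Q$. Define the following function of $\mathcal P_k$:
$$\zeta_k(a)=\begin{cases}\phi(aU)/U,&q=p,\\1/U,&q<p,\ \psi(a)>1/U,\\ \eta_k(a),&q<p,\ \psi(a)\le1/U.\end{cases}$$
Its mean $\chi(a)=\mathbb E\zeta_k(a)$ is nondecreasing in $a$, and
$$\|\zeta_k(a)\|_2\le n^{O(\theta)}\chi(a).\tag{14}$$
Indeed, $\phi(a)(1\wedge V_k)\le\eta_k(a)\le\phi(a)(1+\Sigma_k^{p-q})$, and $\mathbb E(1\wedge V_k)$ is positive and nondecreasing in $n$ for large $n$. Finally, put $D(x,a)=\sum_{k\in\tau(x)}\zeta_k(a)$, so that $\int\mathbb ED\,d\mu^q=n\chi(a)$.

**Lemma 5.** *The following hold uniformly in $a>0$.*

*(a) For $L\ge1$, we have $\int\mathbb E(\phi(aQ)-LD)_+\,d\mu^q\le\omega_n(L)\,n\chi(a)$, where $\lim_L\limsup_n\omega_n(L)=0$.*

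*(b) Let $Q_f(x)^2=\sum_K\xi_K^2F_1(x,x_K)^2$. If $\mu^p(f)\ne0$, then $\int\mathbb E\phi(aQ_f)\,d\mu^q\ge c\,n\chi(a)$. In particular, this holds for $Q=Q_{1_{A^p}}$.*

*Proof.* For $q<p$ and a symmetric function $G\ge0$ on $E^p$, put
$$\Upsilon_G(x)=\sum_{k\in\tau(x)}\frac{\eta_k(a)}{V_k}\sum_{K:\,k\in\tau(x_K)}\xi_K^2\,G(x,x_K),$$
with $0/0=0$. Conditioning the $k$th term on $\mathcal P_k$ gives
$$\int\mathbb E\Upsilon_G\,d\mu^q=\psi(a)\int NG\,d\mu^p.\tag{15}$$
We have $Q(x)^2=\sum_{k\in\tau(x)}\sum_{K:\,k\in\tau(x_K)}\xi_K^2N(x,x_K)$. The function $1\wedge y$ is subadditive, and $1\wedge yy'\le(1\wedge y)y'$ for $y'\ge1$. Hence
$$\phi(aQ)\le\Upsilon_N.\tag{16}$$

(a) In the first two cases of the definition of $\zeta_k$, put $y=N(x)/U$. Then $D=U\chi(a)y$, and
$$\phi(aQ)\le U\chi(a)\max(1,y^2)1_{y>0}\le U\chi(a)\big(Ly+1_{0<y<1/L}+y^3/L\big).$$
Apply Lemma 2(a) and (4).

In the third case, $N\le L+N^2/L$ gives $\phi(aQ)\le LD+\Upsilon_{N^2}/L$. Since $p>m$, we have $\int N^3d\mu^p\le Cn$, and (15) applies.

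(b) For $q=p$, this follows from Lemma 3(a). For $q<p$, let $\Upsilon=\Upsilon_{(F_1/N)^2}$. Then $\Upsilon\le a^2Q_f^2$ and $\Upsilon\le\sum_{k\in\tau(x)}\eta_k$. By (15) and Cauchy–Schwarz,
$$\mu^p(f)^2\,n\psi\le\int\mathbb E\Upsilon\,d\mu^q\le n\psi .$$
By (13) and the boundedness of $U_{q+1}$,
$$\int\mathbb E\Upsilon^2d\mu^q\le\sum_{k,l=1}^nu_{|k-l|}^q\big(\psi^2+u_{|k-l|}\psi\big)\le Cn(U\psi^2+\psi).$$
Another application of Cauchy–Schwarz gives
$$\int\mathbb E(1\wedge\Upsilon)\ge\frac{(\int\mathbb E\Upsilon)^2}{\int\mathbb E(\Upsilon+\Upsilon^2)}\ge\frac{c\,n\psi}{1+U\psi}\ge\frac c2\,n\chi(a).\qquad∎$$

Put $D_J=D(x_J,|\xi_J|/d_n)$, with $q=|J|$. Integrating Lemma 5 over $v$, and using (6) and (2), we get
$$\langle D_J\rangle\asymp1,\qquad\langle(\phi_J-LD_J)_+\rangle\le C\omega_n(L),\tag{17}$$
$$\langle\phi(\xi_JY_1/d_n)\rangle\ge c\quad\text{if }\mu^p(f)\ne0.\tag{18}$$
For a deterministic set $B\subset\bigcup_{q=m}^pE^q$, let $\|B\|=\max_qn^{-1}\int_{B\cap E^q}N\,d\mu^q$. Since $\mathbb ED(x,a)=N(x)\chi(a)$, (17) gives
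$$\langle\phi_J1_B(x_J)\rangle\le CL\|B\|+C\omega_n(L).\tag{19}$$
In particular, the left side tends to $0$ whenever $\|B\|\to0$.

## 5. Poisson approximation

Fix $\epsilon\in(0,1)$. Call $J$ *big* if it is counted in $\langle\cdot\rangle$ and $|\xi_J|Q(x_J)>\epsilon d_n$. A big set has $\phi_J\ge\epsilon^2$, so the expected number of big sets is at most $\epsilon^{-2}$. Put $S_n^\epsilon(t)=\sum_{J\text{ big}}\xi_JY_t(x_J)$.

**Lemma 6.** *With $C$ independent of $\epsilon$ and $L$,*
$$\limsup_n\mathbb E\phi\big(\|S_n-S_n^\epsilon\|_\infty/d_n\big)\le C\epsilon^{2-\alpha},\qquad\limsup_n\mathbb E\phi\big(\|S_n\|_\infty/(Ld_n)\big)\le CL^{-\alpha}.$$

*Proof.* By Lemma 1, the first expectation is at most $C\,\mathbb E[1\wedge\sum_{J\text{ not big}}\xi_J^2Q(x_J)^2/d_n^2]$. The probability that some particle with $v<\delta/b_n$ visits $A$ during $[1,n]$ is at most $\delta w_n/b_n\le C\delta$. Off this event, the sets with $|J|<m$ contribute $o(1)$, by (8). For $\delta<1$, the remaining sets contribute at most
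$$\langle\phi_J\rangle_\delta-\langle\phi_J\rangle+\big\langle\phi_J1_{|\xi_J|Q\le\epsilon d_n}\big\rangle.$$
By (9), the difference tends to $0$, and
$$\big\langle\phi_J1_{|\xi_J|Q\le\epsilon d_n}\big\rangle\le\epsilon^2\big\langle\phi(\xi_JQ/(\epsilon d_n))\big\rangle\to\epsilon^{2-\alpha}.\tag{20}$$
Let $\delta\to0$. The second bound follows in the same way from (9) with $\lambda=1/L$. ∎

**Lemma 7.** *Let $\Delta_n$ be the number of big sets that share a particle with another big set. If $\theta$ is small enough, then $\mathbb E\Delta_n\to0$.*

*Proof.* Fix $L,L'>1$. Call a big set $J$ *bad* if one of the following holds.

1. $LD_J<\epsilon^2/2$, or some particle of $J$ has $v<L'/b_n$.
2. There are an $m$-subset $J_0\subset J$ and a large particle $z\notin J$ with $N(x_{J_0},x_z)>0$.
3. $J$ is not of type 1, and it shares between $1$ and $m-1$ particles with a big set that is not of type 1.

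Of two distinct big sets that intersect, at least one is bad. Indeed, if they share at least $m$ particles, one of them has a particle outside the other, and the other is then of type 2. If they share fewer, type 1 or 3 occurs. So the big sets that are not bad are pairwise disjoint, and each bad set meets at most $p$ of them. Thus $\Delta_n$ is at most $p+1$ times the number of bad sets.

*Type 1.* By (17) and (9), the expected number is at most
$$C\epsilon^{-2}\omega_n(L)+\epsilon^{-2}\big(\langle\phi_J\rangle-\langle\phi_J\rangle_{L'}\big)=C\epsilon^{-2}\omega_n(L)+o(1).$$

*Type 2.* Let $B$ be the set of tuples having an $m$-subtuple with $N>h_n^{-1/2}$. Integrating out the other coordinates gives
$$\|B\|\le Ch_n^{1/2}n^{-1}\int N^2d\mu^m\le Ch_n^{1/2}U_m\to0 .$$
If $x_J\notin B$, the set of possible particles $z$ has intensity at most $h_n\sum_{J_0}N(x_{J_0})\le Ch_n^{1/2}$. By the Mecke formula and (19), the expected number tends to $0$.

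*Type 3.* It suffices to bound $\mathbb E\sum D_JD_{J'}$ over pairs sharing exactly $r\in[1,m-1]$ particles, all of which have $v\ge L'/b_n$. Fix the size $q$ of $J$. For $v\in[1/b_n,h_n]^r$, put
$$\bar\zeta_k(v)=\int_{[1/b_n,h_n]^{q-r}}\zeta_k\big(R(v)R(v')/d_n\big)\,dv',\qquad\bar\chi(v)=\mathbb E\bar\zeta_k(v).$$
Suppose the shared particles have coordinates $v$ and positions $x\in E^r$. Integrating $D_J$ over the unshared particles gives $\sum_{k\in\tau(x)}\bar\zeta_k(v)$. By the Mecke formula and $2ab\le a^2+b^2$, it suffices to bound the integral of the expected square of this sum, for each $q$.

By (13), (14), Minkowski's inequality and (3), for small $\theta$,
$$\int\mathbb E\Big(\sum_{k\in\tau(x)}\bar\zeta_k(v)\Big)^2d\mu^r\le Cn\big(U_r+n^{O(\theta)}U_{r+1}\big)\bar\chi(v)^2\le Cn^2b_n^{-r}\bar\chi(v)^2 .$$
By (17), $n\int\bar\chi\,dv\le C$. Also, $\bar\chi$ is nonincreasing in each coordinate. Hence $n\bar\chi(v)\le Cb_n^r(L'-1)^{-r}$ on $[L'/b_n,h_n]^r$, and the integral of the last display over this set is at most $C(L'-1)^{-r}$.

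Let $n\to\infty$, then $L'\to\infty$, then $L\to\infty$. ∎

Fix $0=t_0<\dots<t_l\le1$ and real numbers $\lambda_1,\dots,\lambda_l$. Put $H=\sum_j\lambda_j(Y_{t_j}-Y_{t_{j-1}})$ and
$$\Phi_n=\sum_{q=m}^p\frac1{q!}\int_{[1/b_n,h_n]^q}\int_{E^q}\big(1-\cos(R(v)H(x)/d_n)\big)\,d\mu^q\,dv .$$
For each $n$, this is a bounded function of the small particles.

**Lemma 8.** *If $\theta$ is small enough, then $\mathbb E|\Phi_n-\mathbb E\Phi_n|\to0$.*

*Proof.* The term $q=p$ is deterministic, so fix $q<p$. The region $v_1\cdots v_q<n^{-1-\theta}$ contributes at most $2W_q(n)n^{-1-\theta}(\log b_n)^{q-1}=o(1)$. Let $\Phi$ be the integral over the remaining region. There $R(v)^2\le n^{\kappa(1+\theta)+o(1)}/(v_1\cdots v_q)$. By (7), the integral of $R(v)^2/d_n^2$ over this region is at most $n^{-1+O(\theta)}$.

Write $H(x)$ as a sum over $k\in\tau(x)$. Bonami's inequality and (12) give, for a small particle $z=(v_0,\varsigma,y)$,
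$$\|H(x)\|_4\le n^{O(\theta)}N(x),\qquad\|\nabla_zH(x)\|_4\le n^{O(\theta)}R(v_0)N(x,y)\le n^{O(\theta)}N(x).$$
Moreover,
$$\int N(x)N(x,y)\,\mu^q(dx)=\sum_{k\in\tau(y)}\sum_{k'=1}^nu_{|k-k'|}^q\le CU_qN(y).$$
Using $|\cos a-\cos b|\le|a^2-b^2|/2$, we obtain $\|\nabla_z\Phi\|_2\le n^{-1+O(\theta)}R(v_0)N(y)$. The Poincaré inequality, (3) and (4) now give
$$\operatorname{Var}\Phi\le n^{-2+O(\theta)}\int N^2d\mu\le n^{-\gamma+O(\theta)}\to0.\qquad∎$$

From now on, $\theta$ is small enough for Lemmas 7 and 8.

**Lemma 9.** *We have*
$$\mathbb E\exp\Big(\frac i{d_n}\sum_j\lambda_j\big(S_n(t_j)-S_n(t_{j-1})\big)\Big)=\exp(-\mathbb E\Phi_n)+o(1).$$

*Proof.* This is a characteristic-function form of the Palm approach to Poisson approximation; compare [10]. Let $\mathbb E'$ denote expectation given the small particles. For $s\in[0,1]$, put
$$g(J)=\big(e^{i\xi_JH(x_J)/d_n}-1\big)1_{J\text{ big}},\qquad\Pi(s)=\mathbb E'\prod_J(1+sg(J)).$$
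Every factor has modulus at most $1$. Let $\Phi_n^\epsilon\ge0$ be the part of $\Phi_n$ coming from big sets. By symmetry of the signs, $\sum_q\frac1{q!}\int g\,dJ=-\Phi_n^\epsilon$. By the Mecke formula,
$$\Pi'(s)=\sum_q\frac1{q!}\int g(J)\,\mathbb E'\prod_{J'\subset\mathcal P\cup J,\ J'\ne J}(1+sg(J'))\,dJ .$$
The product equals the one defining $\Pi(s)$ unless $J$ meets another big set. A second use of the Mecke formula gives $|\Pi'(s)+\Phi_n^\epsilon\Pi(s)|\le4\mathbb E'\Delta_n$. Since $\Pi(0)=1$, it follows that
$$|\Pi(1)-e^{-\Phi_n^\epsilon}|\le4\mathbb E'\Delta_n .$$
Now $\mathbb E\Pi(1)$ is the characteristic function in the lemma, with $S_n^\epsilon$ in place of $S_n$. By (20), $\limsup_n\mathbb E(\Phi_n-\Phi_n^\epsilon)\le C\epsilon^{2-\alpha}$. Apply Lemmas 6–8 and let $\epsilon\to0$. ∎

## 6. Proof of Theorem 1

**Finite-dimensional distributions.** Put
$$G_n(k)=\langle1-\cos(\xi_JY_{k/n}/d_n)\rangle,\qquad s_n=G_n(n)=O(1).$$
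By invariance of $\mu$, any $k$ consecutive times in $[1,n]$ give the same value $G_n(k)$.

Outside $\mathcal S_k$, the path $Y_\cdot(x)$ varies on at most one side of $k/n$. By Lemma 2(b) and (19), uniformly for $k+k'\le n$,
$$G_n(k+k')=G_n(k)+G_n(k')+o(1).$$
Fix an integer $L$ and put $k_0=\lfloor n/L\rfloor$. Approximate additivity and nonnegativity give $LG_n(k_0)\le s_n+o(1)$ and
$$G_n(k)=(Lk/n+O(1))\,G_n(k_0)+o(1),$$
with an absolute constant in $O(1)$. Letting $L\to\infty$, we get $G_n(k)=(k/n)s_n+o(1)$ uniformly in $k$.

Likewise, outside $\bigcup_j\mathcal S_{\lfloor nt_j\rfloor}$ at most one summand of $H$ is nonzero. So $\mathbb E\Phi_n$ splits, up to $o(1)$, into the contributions of the separate increments. By (10) and Lemma 9,
$$\mathbb E\exp\Big(\frac i{d_n}\sum_j\lambda_j\big(S_n(t_j)-S_n(t_{j-1})\big)\Big)=\exp\Big(-s_n\sum_j|\lambda_j|^\alpha(t_j-t_{j-1})\Big)+o(1).\tag{21}$$
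This holds for every $f$ satisfying (H3).

If $\mu^p(f)\ne0$, then $s_n\asymp1$ by (10) and (18). With
$$c_n=d_ns_n^{1/\alpha},$$
the finite-dimensional distributions of $S_n/c_n$ converge to those of $\mathcal L_\alpha$. Since $S_n(t)=S_{\lfloor nt\rfloor}(1)$, convergence of types gives $(c_n)\in\mathrm{RV}(1/\alpha)$.

**Convergence in $L^r$.** Let $\pi_kg(t)=g(\lfloor kt\rfloor/k)$. For fixed $k$, $\pi_kS_n/c_n\Rightarrow\pi_k\mathcal L_\alpha$ in $L^r$. By dominated convergence,
$$\lim_n\mathbb E\int_0^11\wedge\frac{|S_n-\pi_kS_n|}{c_n}\,dt=\mathbb E\int_0^11\wedge|\mathcal L_\alpha-\pi_k\mathcal L_\alpha|\,dt,$$
and this tends to $0$ as $k\to\infty$. By Lemma 6, $\|S_n\|_\infty/c_n$ is tight. Hence $\|S_n-\pi_kS_n\|_{L^r}/c_n\to0$ in probability as $n\to\infty$ and then $k\to\infty$. The approximation theorem [6, Theorem 3.2] completes the proof of (a).

**Convergence in $M_1$.** By [16, Theorem 12.12.3], it suffices that the sup norms be tight and that the $M_1$ modulus vanish in probability as $n\to\infty$ and then $\delta\to0$. The modulus of $g$ is the maximum of its oscillations on $[0,\delta]$ and $[1-\delta,1]$ and of
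$$\sup_{t<t'<t''\le t+\delta}\operatorname{dist}\big(g(t'),[g(t),g(t'')]\big).$$
It is $2$-Lipschitz in the sup norm. So, by Lemma 6, we may work with $S_n^\epsilon/d_n$. We prove the modulus condition for
$$\tilde S_n^\epsilon(t)=\frac{p!}{d_n}\sum_{J\text{ big},\ |J|=p}\xi_JF_t(x_J).\tag{22}$$
If $\beta_{p-1}>0$, then $m=p$ and this is all of $S_n^\epsilon/d_n$.

Suppose that $f\ge0$, so each term of (22) is monotone. With probability tending to $1$, the big sets are disjoint, by Lemma 7. With probability tending to $1$, they also all satisfy $\operatorname{diam}\tau(x_J)\le\delta n$. This follows from (19) and Lemma 2(b), applied at $O(1/\delta)$ cut points.

For an interval of length $7\delta n$, the set $B$ where $\tau$ lies in that interval has $\|B\|\le7\delta+o(1)$. By (19), the expected number of big sets with $x_J\in B$ is at most $e(\delta)+o(1)$, uniformly in the interval, where $e(\delta)\to0$ as $\delta\to0$.

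Whether a $p$-set is big depends only on its own particles. Consider pairs of disjoint big $p$-sets whose sets $\tau$ have diameter at most $\delta n$ and lie within $2\delta n$ of each other. By the Mecke formula, their expected number is at most $\epsilon^{-2}e(\delta)+o(1)$. Similarly, the probability that a big set has a time within $2\delta n$ of $0$ or $n$ is at most $2e(\delta)+o(1)$. Off all these exceptional events, the modulus of (22) is zero.

Suppose instead that $\sum_kb_k^{-p}=\infty$, so that $m=p$. The variables $\Xi_n=\sum_{J\text{ big}}|\xi_J|N(x_J)/d_n$ are tight, by (9). For $\eta>0$, the set $B=\{\sup_t|F_t-\mu^p(f)N_t|>\eta N\}$ has $\|B\|\to0$, by Lemma 3(b). By (19), replacing $F_t$ by $\mu^p(f)N_t$ changes (22) by at most $p!\,\eta\,\Xi_n$, with probability tending to $1$. This reduces the claim to the monotone case and proves (b).

**Failure in $J_1$.** If $\sum_kb_k^{-p}=\infty$, then $\|\{N\le L\}\|\le LW_p(n)/n\to0$ for each $L$. By (19), with probability tending to $1$, every jump of (22) is at most $p!\,\Xi_n/L$. By Lemma 6, $\max_{k\le n}|X_k|/c_n\to0$ in probability. Any $J_1$ limit would therefore be continuous, and $\mathcal L_\alpha$ is not. This proves (c). ∎

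## 7. Proof of Theorem 2

The claims about $\Theta(f)$ are Lemma 3(c). Now $R(v)\sim(c_\rho/v)^{1/\alpha}$ as $v\downarrow0$. We evaluate $\langle\phi(\xi_JY_1/a_n)\rangle$.

**Sets with $|J|=p$.** Let $\mathfrak v_n(y)$ be the density of the image of Lebesgue measure on $[1/b_n,h_n]^p$ under $v\mapsto v_1\cdots v_p$. It is the volume, measured in the first $p-1$ coordinates, of the slice
$$\Big\{s\in[\theta\log n,\log b_n]^p:\ \sum_js_j=\log(1/y)\Big\}.$$
Put $y_n=(\bar U_n/a_n)^\alpha=\bar U_n/(n\ell_n)$. We claim that, for $z>0$,
$$\frac{\mathfrak v_n(zy_n)}{\ell_n}\to\frac{\mathsf D_\theta}{(p-1)!},\qquad\frac{\mathfrak v_n(zy_n)}{\ell_n}\le C(1+\log_+z)^{p-1},\tag{23}$$
where $\mathsf D_\theta>0$ and $\mathsf D_\theta\to\mathsf D$ as $\theta\to0$.

If $\beta_p<0$, divide $s$ by $\log n$. The ratio in (23) is bounded, and it converges to the volume of $\{s\in[\theta,\gamma]^p:\sum s_j=1\}$. This volume is positive because $p\theta<1<p\gamma$. At $\theta=0$ it equals $\mathsf D/(p-1)!$, by inclusion–exclusion.

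If $\beta_p=0$, then $\Lambda_n=b_n^p\bar U_n/n$ is slowly varying and tends to infinity. The variables $s_j'=\log b_n-s_j$ range over $[0,\log(b_nh_n)]$, and
$$\sum_js_j'=\log(z\Lambda_n/\ell_n)=\log z+(1+o(1))\log\Lambda_n .$$
Thus $\mathfrak v_n(zy_n)\le(\log_+(z\Lambda_n/\ell_n))^{p-1}/(p-1)!$. For fixed $z$ and large $n$ equality holds, because $\log\Lambda_n=o(\log n)$ makes the upper constraints inactive. This gives (23) with $\mathsf D_\theta=1$.

The $p$-part of $\langle\phi(\xi_JY_1/a_n)\rangle$ equals
$$\frac{1+o(1)}{p!}\cdot\frac{\bar U_n}n\int_{E^p}\int_0^\infty\phi\Big(\frac{p!\,c_\rho^{p/\alpha}F_1}{z^{1/\alpha}\bar U_n}\Big)\frac{\mathfrak v_n(zy_n)}{\ell_n}\,dz\,d\mu^p .$$
Here the $\phi$ factor is at most $C(1_{N>0}+N^2/\bar U_n^2)\,\phi(z^{-1/\alpha})$. By Lemma 2(a), (4) and dominated convergence in $z$, we may replace the last ratio by its limit. Since $\int_0^\infty\phi(az^{-1/\alpha})\,dz=\frac2{2-\alpha}|a|^\alpha$, the $p$-part converges to
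$$\frac2{2-\alpha}\cdot\frac{(p!)^{\alpha-1}c_\rho^p}{(p-1)!}\,\mathsf D_\theta\,\Theta(f).\tag{24}$$

**Sets with $m\le|J|=q<p$.** These occur only when $\beta_p<0$. By (15), (16) and (4), $\int\mathbb E\phi(aQ)\,d\mu^q\le Cn\psi(a)$. Use $R(v_j)\le Cv_j^{-1/\alpha}$, integrate $v_1$ over $(0,\infty)$, and then integrate the other coordinates. The $q$-part of $\langle\phi(\xi_JQ/a_n)\rangle$ is then at most
$$Cn\,a_n^{-\alpha}(\log n)^{q-1}\,\mathbb EV_1^{\alpha/2}.$$

Let $\Sigma'$ be the part of $\Sigma_1$ coming from $v>1$. It has all moments and does not depend on $n$. By subadditivity of $y^{\alpha/2}$,
$$V_1^{\alpha/2}\le\sum_{j=0}^{p-q}(\Sigma')^{(p-q-j)\alpha/2}\sum_{K}\prod_{v\in K}R(v)^\alpha,$$
where $K$ runs over the $j$-subsets of $\mathcal P_1\cap(h_n,1]$. Since $\int_{h_n}^1R^\alpha\le C\theta\log n$, independence and the Mecke formula give $\mathbb EV_1^{\alpha/2}\le C(1+\theta\log n)^{p-q}$. Hence
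$$\limsup_n\big\langle\phi(\xi_JQ/a_n)1_{|J|<p}\big\rangle\le C\theta,\tag{25}$$
with $C$ independent of $\theta$. By Jensen's inequality, the same holds with $Y_1$ in place of $Q$.

**Conclusion.** Formula (24) for $f=1_{A^p}$, together with (25), shows that $\langle\phi(\xi_JQ/a_n)\rangle\asymp1$. By (6), (9) and monotonicity, $a_n\asymp d_n$.

Pass to a subsequence along which $d_n/a_n$ and $s_n$ converge. By (21), the finite-dimensional distributions of $S_n/a_n$ converge to those of $\tilde\sigma\mathcal L_\alpha$. By (9) and (10),
$$\tilde\sigma^\alpha=\lim_n(d_n/a_n)^\alpha s_n=\frac{2-\alpha}{2C_\alpha}\lim_n\langle\phi(\xi_JY_1/a_n)\rangle .$$
By (24) and (25), $|\tilde\sigma^\alpha-\sigma^\alpha|\le C(\theta+|\mathsf D-\mathsf D_\theta|)$. The process $S_n/a_n$ does not depend on $\theta$, so letting $\theta\to0$ identifies every subsequential limit as $\sigma\mathcal L_\alpha$.

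Convergence in $L^r$, and in $M_1$ when $\sum_kb_k^{-p}=\infty$, follows as in Section 6. Finally, let $f\ge0$. Section 6 established the $M_1$ modulus condition for (22) without using $m=p$. By Lemma 1 and (25),
$$\limsup_n\mathbb E\phi\big(\|S_n^\epsilon-d_n\tilde S_n^\epsilon\|_\infty/a_n\big)\le C\theta .$$
Choose $\theta$ small, and then $\epsilon$ small in Lemma 6. The modulus condition for $S_n/a_n$ follows. ∎

## 8. Proof of Theorem 3

(a) Let $c_n=n(R(1/w_n)/b_n)^p$, and let $S_n[g]$ be the partial-sum process with a kernel $g$ satisfying (H3). On $A^p$ we have $\widehat T^k|g|\le C\|g\|_\infty b_k^{-p}$. Since now $p<m$, (3) gives
$$\int\Big(\sum_{k=1}^n|g|\circ T^k\Big)^2d\mu^p\le Cn^2b_n^{-p}\|g\|_\infty\|g\|_1 .$$
By Karamata's theorem, $\int_{\delta/b_n}^\infty R^2\le C_\delta R(1/w_n)^2/b_n$. Discard the particles with $v<\delta/b_n$ as in Lemma 6. Lemma 1 and the Mecke formula give
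$$\mathbb E\phi\big(\|S_n[g]\|_\infty/c_n\big)\le C\delta+C_\delta\|g\|_\infty\|g\|_1.\tag{26}$$

Consider the terms containing a particle with $|\xi_z|\le1$. For these, one factor $R(1/w_n)^2/b_n$, which tends to infinity, is replaced by the constant $\int_{|y|\le1}y^2\rho(dy)$. Their sum is therefore uniformly $o(c_n)$ in probability. So we may replace $\rho$ by its restriction to $\{|y|>1\}$. This measure satisfies the small-jump condition of [1] and has the same function $R$ near $0$.

Choose symmetric continuous functions $f_j$ on $A^p$ with $|f_j|\le1$ and $\|f-f_j\|_1\to0$. Then (1) holds for each $f_j$ by [1], and $\mu^p(f_j)\to\mu^p(f)$. Estimate (26) for $g=f-f_j$, together with [6, Theorem 3.2], gives (1) for $f$.

(b) Let $(E,\mu,T,A)$ be the shift of an aperiodic null-recurrent Markov chain satisfying (H1) with $\beta>1/2$, as in [1, Example 4.2]. Set
$$E'=E\times\mathbb Z_2,\quad\mu'=\mu\otimes\text{uniform},\quad T'(x,j)=(Tx,j+1),\quad A'=A\times\mathbb Z_2 .$$
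This is the shift of an irreducible recurrent chain, so it is conservative and ergodic. It has the same wandering rate $w_n$. The $k$th power of its transfer operator maps $g$ to $(x,j)\mapsto\widehat T^k[g(\cdot,j-k)](x)$. Hence the Cesàro condition holds on $A'$ with the same $(b_n)$.

Take $p=2$, a stable $M$, and the continuous kernel $f=(-1)^{j_1+j_2}$ on $A'\times A'$. Its integral is zero, so (1) would give the limit $0$. However,
$$f\circ T'^k=(-1)^{j_1}(-1)^{j_2}\,1_{A^2}(T^kx_1,T^kx_2).$$
The factors $(-1)^j$ can be absorbed into the signs of the particles. So $(X_k)$ has the law of the process on $E$ with kernel $1_{A^2}$, whose limit in (1) is nonzero. ∎
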